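\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\mH}{\mathcal{H}}

\begin{document}

\title{A short proof of the local rates for wavelet thresholding under non-linear link functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ray and Schmidt-Hieber showed that if the square root of a flat H\"older function $f$ is observed in white noise, then wavelet thresholding recovers $f(x)$ at a rate that improves as $f(x)$ decreases, simultaneously for all $x$ and without knowledge of the smoothness. We give a short, self-contained proof. The regularity theory for $\sqrt f$ behind the original argument is replaced by one Taylor expansion of the square root, centred slightly above $f(x)$. No derivative of $\sqrt f$ is estimated, and small and large values of $f$ are handled together. The same two lemmas also give the results for the arcsine and logarithmic link functions.
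\end{abstract}

\section{Introduction}

Consider the problem of recovering a function $f\geq0$ from the observation
\begin{align}
	dY_t = h(f(t))\, dt + n^{-1/2} dW_t, \quad t\in [0,1],
	\label{eq.model}
\end{align}
where $W$ is a Brownian motion and the link function $h(u)$ is one of $2\sqrt u$, $2\arcsin\sqrt u$ and $2^{-1/2}\log u$. These models are Gaussian approximations to density or Poisson intensity estimation, binary regression and variance estimation, respectively \cite{Nussbaum,GN}. With $Kf$ in place of $f$, for a linear operator $K$, they form the non-linear inverse problems of Ray and Schmidt-Hieber \cite{RS}. An error bound in \eqref{eq.model} then serves as the noise level in a deterministic linear inverse problem.

The main theorem of \cite{RS}, Theorem 1 there and below, concerns $h(u)=2\sqrt u$. It states that hard wavelet thresholding, followed by inversion of $h$, estimates $f(x)$ at the rate
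\begin{align*}
	\Big(\frac{\log n}{n}\Big)^{\frac{\beta}{\beta+1}}\vee\Big(f(x)\frac{\log n}{n}\Big)^{\frac{\beta}{2\beta+1}}
\end{align*}
whenever $f$ is $\beta$-H\"older and flat near its zeros. The rate is optimal up to logarithmic factors. For density estimation with $\beta\leq2$, rates of this form are due to Patschkowski and Rohde \cite{PR}.

The difficulty is that $\sqrt f$ can be much rougher than $f$ (cf.\ \cite{Bony}). The proof in \cite{RS} imports two bounds on the wavelet coefficients of $\sqrt f$ from the companion paper \cite[Proposition 1]{RSroots}. One holds at all resolution levels and the other beyond a level depending on $f(x)$. Behind them is a H\"older estimate for the highest derivative of $\sqrt f$ \cite[Lemma 2]{RSroots}. It is proved by bounding the increment of each term in Fa\`a di Bruno's formula, with different arguments for nearby and for distant points. This analysis is repeated in \cite{RS} for the other two link functions. The multivariate extension of \cite{RSroots} by Jiang \cite{Jiang} takes the same route, and we know of no other proof of the theorem.

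We show that these derivative estimates can be dropped. A wavelet coefficient is small as soon as the function is close to some polynomial on the support of the wavelet. To find such a polynomial for $\sqrt f$ on $[x-\delta,x+\delta]$, we substitute the Taylor polynomial of $f$ into that of the square root and truncate. The square root is expanded about
\begin{align*}
	s=f(x)+R\delta^\beta,
\end{align*}
where $R$ bounds the norm of $f$. The shift $R\delta^\beta$ matches the bound on the Taylor remainder of $f$, so it costs only a constant. In return, $f/s$ stays in $[0,3]$ on the whole interval, whatever the sizes of $f(x)$ and $\delta$. This gives one inequality, \eqref{eq.key} below, valid at every point and every scale. One choice of scale then proves the theorem.

The other ingredients are known. Bounding wavelet coefficients by local polynomial approximation is standard in the study of pointwise regularity, see Jaffard \cite{Jaffard}. The analysis of thresholding on an event where the noise is uniformly small goes back to Donoho et al.\ \cite{DJKP} and is also used in \cite{RS}. The rescaled Taylor expansion of $f$ appears in \cite[Lemma 1]{RSroots}, where it shows that $f$ is locally of constant order. Our shift has a precursor in the proof of \cite[Lemma 6]{RS}, where $f$ is moved away from the singularities of $h$ by an amount of the same order before the derivative estimates are applied. The lower bounds, included for completeness, follow the two-point argument of \cite{RS}.

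Section \ref{sec.spaces} recalls the function classes and Section \ref{sec.main} states the results. The theorems are proved in Appendix \ref{sec.proofs} from the two lemmas of Appendix \ref{sec.technical}, which take the place of Lemmas 1--8 of \cite{RS}. No result of \cite{RS} or \cite{RSroots} is assumed. Numbering in these two papers refers to the arXiv versions.

{\it Notation:} Throughout, $n\geq2$ and $L_n=\log n/n$, so that $1/(2n)<L_n<1$. We use $\vee$ and $\wedge$ for maximum and minimum, and $\lfloor\beta\rfloor$ for the largest integer strictly below $\beta$. We set $I(x,\delta)=[x-\delta,x+\delta]\cap[0,1]$. The law of \eqref{eq.model} is $\P_f$, and $\KL(f_1,f_0)=\frac n2\|h\circ f_1-h\circ f_0\|_2^2$ is the Kullback--Leibler divergence between two such laws. The value of $C$ may differ between occurrences.

\section{Flat H\"older classes and local approximation}
\label{sec.spaces}

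For $\beta>0$ and $f:[0,1]\to\R$, let $|f|_{C^\beta}$ be the H\"older constant of $f^{(\lfloor\beta\rfloor)}$ for the exponent $\beta-\lfloor\beta\rfloor$, and let $\|f\|_{C^\beta}=\|f\|_\infty+\|f^{(\lfloor\beta\rfloor)}\|_\infty+|f|_{C^\beta}$. For $f\geq0$, the flatness seminorm $|f|_{\mH^\beta}$ of \cite{RS,RSroots} is the smallest $R\geq0$ such that
\begin{align}
	|f^{(i)}(x)|\leq R^{i/\beta}f(x)^{1-i/\beta}\quad\text{for all } x\in[0,1] \text{ and all integers } 1\leq i<\beta.
	\label{eq.flat}
\end{align}
The class $\mH^\beta$ consists of the $f\geq0$ for which $\|f\|_{\mH^\beta}=\|f\|_{C^\beta}+|f|_{\mH^\beta}$ is finite. For functions with values in $[0,1]$, we also use $\|f\|_{\mH_B^\beta}=\|f\|_{\mH^\beta}+|1-f|_{\mH^\beta}$.

Fix a positive integer $S$. The only measure of regularity that we need for $g=h\circ f$ is
\begin{align*}
	E(g,x,\delta)=\inf_{\deg Q<S}\ \sup_{y\in I(x,\delta)}|g(y)-Q(y)|,
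\end{align*}
the infimum being over polynomials. Lemma \ref{lem.approx} shows that if $\beta\leq S$ and $\|f\|_{\mH^\beta}\leq R$, then
\begin{align}
	E\big(\sqrt f,x,\delta\big)\leq C(S)\,\frac{R\delta^\beta}{\sqrt{f(x)+R\delta^\beta}}\quad\text{for all } x\in[0,1],\ \delta>0.
	\label{eq.key}
\end{align}
The right-hand side grows like $\delta^\beta$ while $R\delta^\beta\leq f(x)$, and like $\delta^{\beta/2}$ afterwards. This accounts for the two regimes in the rate.

\section{Main results}
\label{sec.main}

We use the estimator of \cite{RS}. Let $\{\psi_{j,k}:j\geq-1,\ k\in I_j\}$ be a boundary-corrected, $S$-regular orthonormal wavelet basis of $L^2[0,1]$ as in \cite{CDV}, with the scaling functions at level $j=-1$. We need only the following standard properties, in which $\kappa\geq1$ depends on the basis.
\begin{itemize}
\item[(W1)] Each $\psi_{j,k}$ is bounded by $\kappa2^{j/2}$ and vanishes outside an interval of length $\kappa2^{-j}$. For each $j$ and $x$, at most $\kappa$ of the values $\psi_{j,k}(x)$ are non-zero.
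\item[(W2)] For $j\geq0$, each $\psi_{j,k}$ is orthogonal to the polynomials of degree less than $S$.
\item[(W3)] The wavelet series of $g\in L^2[0,1]$ converges to $g(x)$ at every continuity point $x$ of $g$.
\end{itemize}
Fix $\tau>2\sqrt2$ and an integer $J_n$ with $n/2\leq2^{J_n}\leq n$. With $Y_{j,k}=\int_0^1\psi_{j,k}\,dY$, the estimator of $h\circ f$ is
\begin{align}
	\widehat h=\sum_{j=-1}^{J_n}\sum_{k\in I_j}\widehat d_{j,k}\psi_{j,k},\qquad \widehat d_{j,k}=Y_{j,k}\mathbf 1\big(|Y_{j,k}|>\tau\sqrt{L_n}\big).
	\label{eq.est}
\end{align}
As in \cite{RS}, the levels are counted so that this sum has at most $2^{J_n+1}\leq 2n$ terms. Another convention would only alter the factor $3$ in the exceptional probability
\begin{align*}
	\pi_n=\frac{3n^{-(\tau^2/8-1)}}{\sqrt{2\log n}}.
\end{align*}
Constants in the upper bounds may depend on $\tau$ and the basis. These bounds assume $\beta\leq S$. In \cite{RS}, the corresponding condition $\beta<S$ enters through Lemmas 3, 6 and 8.

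\subsection{The Poisson case $h(u)=2\sqrt u$}

Here $\widehat f=\widehat h^2/4$ and the rate is
\begin{align*}
	\tilde r^P_{n,\beta}(u)=L_n^{\frac\beta{\beta+1}}\vee(uL_n)^{\frac\beta{2\beta+1}}.
\end{align*}

\begin{thm}[{\cite[Theorem 1]{RS}}]
\label{thm.main}
Let $0<\beta_1\leq\beta_2\leq S$ and $0<R_1\leq R_2<\infty$. There is a constant $C=C(\beta_1,R_2)$ such that for all $n\geq2$,
\begin{align*}
	\inf_{\substack{\beta_1\leq\beta\leq\beta_2\\ R_1\leq R\leq R_2}}\ \inf_{f:\|f\|_{\mH^\beta}\leq R}\P_f\bigg(\sup_{x\in[0,1]}\frac{|\widehat f(x)-f(x)|}{\tilde r^P_{n,\beta}(f(x))}\leq C\bigg)\geq1-\pi_n.
\end{align*}
\end{thm}

Let $r^P_{n,\beta}$ be the same rate with $1/n$ in place of $L_n$. It cannot be improved near any sequence in the interior of the parameter space.

\begin{thm}[{\cite[Theorem 2]{RS}}]
\label{thm.lower}
Let $\beta,R>0$ and $x_0\in[0,1]$, and let $(f_n^*)_n$ satisfy $\gamma:=R-\limsup_n\|f_n^*\|_{\mH^\beta}>0$. There is a constant $c=c(\beta,R,\gamma)>0$ such that
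\begin{align*}
	\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{\substack{f:\|f\|_{\mH^\beta}\leq R\\ \KL(f,f_n^*)\leq1}}\P_f\Big(|T_n-f(x_0)|\geq c\,r^P_{n,\beta}(f(x_0))\Big)\geq\frac1{4e},
\end{align*}
where $T_n$ ranges over all estimators.
\end{thm}

The dependence of $c$ on $\gamma$ is not displayed in \cite{RS}, but it enters the proof there in the same way, through the height of the perturbation.

\subsection{The Bernoulli case $h(u)=2\arcsin\sqrt u$}

Here $f$ takes values in $[0,1]$ and $\widehat f=\sin^2(\widehat h/2)$. Set $\tilde r^B_{n,\beta}(u)=\tilde r^P_{n,\beta}(u(1-u))$ and $r^B_{n,\beta}(u)=r^P_{n,\beta}(u(1-u))$.

\begin{thm}[{\cite[Theorems 4 and 5]{RS}}]
\label{thm.arcsin}
For this link function, Theorems \ref{thm.main} and \ref{thm.lower} hold with the norm $\|\cdot\|_{\mH_B^\beta}$ and the rates $\tilde r^B_{n,\beta}$ and $r^B_{n,\beta}$.
\end{thm}

\subsection{The Gaussian variance case $h(u)=2^{-1/2}\log u$}

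We consider only functions with $\log f\in L^2[0,1]$, so that the signal in \eqref{eq.model} is square integrable. Fix $\sigma>1$, write $U_x=I(x,\frac1{2n})$ and let $Z_n(x)=|U_x|^{-1}\int_{U_x}dY$. The estimator of \cite{RS} is
\begin{align}
	\widehat f(x)=e^{\sqrt2\,\widehat h(x)}\,\mathbf 1\Big(\sqrt2Z_n(x)\geq-\beta\log n+2\sigma\sqrt{\log n}\Big).
	\label{eq.est_log}
\end{align}
With $M_n=2e^{(3\sigma+1)\sqrt{\log n}}$, the rates are
\begin{align*}
	\tilde r^G_{n,\beta}(u)=\begin{cases}u,&u\leq M_nn^{-\beta},\\ (u^2L_n)^{\frac\beta{2\beta+1}},&u>M_nn^{-\beta},\end{cases}
	\qquad r^G_{n,\beta}(u)=u\wedge(u^2/n)^{\frac\beta{2\beta+1}}.
\end{align*}

\begin{thm}[{\cite[Theorems 6 and 7]{RS}}]
\label{thm.log}
Let $0<\beta\leq S$ and $R>0$. For $n\geq n_0(\beta,R,\sigma)$ and $\|f\|_{\mH^\beta}\leq R$,
\begin{align*}
	\P_f\Big(|\widehat f(x)-f(x)|\leq C(\beta,R)\,\tilde r^G_{n,\beta}(f(x))\ \text{ for all } x\Big)\geq1-\pi_n-C(\sigma)n^{-\frac{\sigma-1}2}.
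\end{align*}
Moreover, Theorem \ref{thm.lower} holds for this link function with the rate $r^G_{n,\beta}$, provided that $f_n^*(x_0)>0$.
\end{thm}

The conditions on $\log f$, $n$ and $f_n^*(x_0)$ are not part of the statements in \cite{RS}, but the proofs there also use them.

\appendix

\section*{Appendix}

Theorem \ref{thm.main} needs only the first proof below and the two lemmas of Section \ref{sec.technical}. We write $g=h\circ f$ throughout.

\section{Proofs}
\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The balls are nested, so we may take $R=R_2\vee1$. We work on the event $\Omega_n$ of Lemma \ref{lem.thresh}, which does not depend on $x$. Given $x\in[0,1]$, put
\begin{align}
	a=f(x),\qquad A=a\vee L_n^{\frac\beta{\beta+1}},\qquad \delta=(AL_n)^{\frac1{2\beta+1}},\qquad r=\delta^\beta.
	\label{eq.scale}
\end{align}
Then $r=\tilde r^P_{n,\beta}(a)$ and $L_n\leq\delta\leq R$. Moreover,
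\begin{align}
	L_n/\delta=r^2/A\qquad\text{and}\qquad r\leq A\leq a+r,
	\label{eq.balance}
\end{align}
where the two inequalities follow from $L_n^{\beta/(\beta+1)}\leq A$ and $L_n^{\beta/(\beta+1)}\leq r$, respectively. By \eqref{eq.key}, for every $i\geq0$,
\begin{align*}
	E(g,x,\kappa2^{1-i}\delta)\leq C\frac{2^{-i\beta}r}{\sqrt{a+2^{-i\beta}r}}\leq C\frac{2^{-i\beta/2}r}{\sqrt{a+r}}\leq C2^{-i\beta_1/2}\frac r{\sqrt A}.
\end{align*}
Both terms in Lemma \ref{lem.thresh} are therefore at most $Cr/\sqrt A$, and so is $\Delta=|\widehat h(x)-g(x)|$. Since $g(x)=2\sqrt a$,
\begin{align}
	|\widehat f(x)-f(x)|\leq\sqrt a\,\Delta+\frac{\Delta^2}4\leq C\Big(r+\frac{r^2}A\Big)\leq Cr.
	\label{eq.invert}
\end{align}
All constants depend only on $\beta_1$, $R$, $S$, $\kappa$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Let $f_0=f_n^*$ and $a=f_0(x_0)$, and take $n$ large. Define $A$, $\delta$ and $r$ by \eqref{eq.scale} with $1/n$ in place of $L_n$. Then $r=r^P_{n,\beta}(a)$, $\delta\to0$, and \eqref{eq.balance} holds with the same replacement. For $0<\varepsilon\leq1$, set
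\begin{align*}
	f_1=f_0+b,\qquad b(y)=\varepsilon\delta^\beta\chi\Big(\frac{y-x_0}\delta\Big),\qquad\chi(v)=(1-v^2)_+^\beta.
\end{align*}
For $i<\beta$, the derivative $\chi^{(i)}$ is a polynomial times $(1-v^2)_+^{\beta-i}$. Hence $\chi$ is $\beta$-H\"older and flat on $\R$, and rescaling gives $\|b\|_{\mH^\beta}\leq C(\beta)\varepsilon$. The flatness seminorm is subadditive, by \eqref{eq.flat} and H\"older's inequality in the form
\begin{align*}
	\alpha_0^\theta f_0^{1-\theta}+\alpha_1^\theta b^{1-\theta}\leq(\alpha_0+\alpha_1)^\theta(f_0+b)^{1-\theta},\qquad \alpha_0,\alpha_1\geq0,\quad \theta=i/\beta.
\end{align*}
Thus $\|f_1\|_{\mH^\beta}\leq R$ once $C(\beta)\varepsilon\leq\gamma/2$.

We claim that $(\sqrt{f_1}-\sqrt{f_0})^2\leq C\varepsilon r^2/A$ on $I(x_0,\delta)$. Let $c_\beta$ be as in \eqref{eq.small}. If $Rr\leq c_\beta a$, then $A\leq Ca$ and $f_0\geq a/2$ on this interval, and we bound the square by $b^2/f_0$. Otherwise $A\leq Cr$, and we bound it by $b$. This proves the claim. Consequently $\KL(f_1,f_0)\leq C\varepsilon n\delta r^2/A=C\varepsilon$, which is at most one for small $\varepsilon$.

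The events $D_l=\{|T_n-f_l(x_0)|<\varepsilon r/2\}$, $l=0,1$, are disjoint. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsybakov} states that $\P_{f_0}(D^c)+\P_{f_1}(D)\geq\frac12e^{-\KL(f_1,f_0)}$ for every event $D$. Taking $D=D_0$ gives $\max_l\P_{f_l}(D_l^c)\geq1/(4e)$. Finally, $f_l(x_0)\leq2A$ implies $r^P_{n,\beta}(f_l(x_0))\leq2r$, so we can take $c=\varepsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.arcsin}]
{\it Upper bound.} Let $a=f(x)\wedge(1-f(x))$. We first show that for all $\delta>0$,
\begin{align}
	E(g,x,\delta)\leq C(S)\frac{R\delta^\beta}{\sqrt{a+R\delta^\beta}}.
	\label{eq.key_B}
\end{align}
Replacing $f$ by $1-f$ turns $g$ into $\pi-g$ and preserves the hypotheses of Lemma \ref{lem.approx}. We may thus assume $a=f(x)\leq1/2$. In the notation of that lemma, the claim reads $E(g,x,\delta)\leq C\sqrt s\,t^\beta$. If $s\geq3/4$, then $t^\beta=1-a/s\geq1/3$ and it suffices that $0\leq g\leq\pi$.

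Let $s<3/4$, and let $T$ be the Taylor polynomial of degree $S-1$ at zero of $F(z)=h(s(1+z))$. From $h(u)\leq\pi\sqrt u$ and $h'(u)=(u(1-u))^{-1/2}$, we have $|h^{(k)}(u)|\leq Cu^{1/2-k}$ for $0<u\leq7/8$ and $0\leq k\leq S$. Hence $|F^{(k)}|\leq C\sqrt s$ on $[-1/6,1/6]$. This bounds the coefficients of $T$ and gives $|g-T(w)|\leq C\sqrt s|w|^S$ at the points of $I(x,\delta)$ where $|w|\leq1/6$. At the remaining points the same bound holds because $g$ and $|T(w)|$ are both at most $C\sqrt s$. Lemma \ref{lem.approx}(ii) now yields \eqref{eq.key_B}.

The function $H(y)=\sin^2(y/2)$ satisfies $|H'(g(x))|=\sqrt{f(x)(1-f(x))}\leq\sqrt a$ and $|H''|\leq1/2$, so the first inequality in \eqref{eq.invert} remains true. The proof of Theorem \ref{thm.main} therefore applies with the present $a$ and bounds the error by $C\tilde r^P_{n,\beta}(a)\leq2C\tilde r^B_{n,\beta}(f(x))$.

{\it Lower bound.} Suppose that $f_0(x_0)\leq1/2$ and take $f_1=f_0+b$ as before. On $I(x_0,\delta)$ we have $|f_0-f_0(x_0)|\leq R\delta^{\beta\wedge1}$, so $f_0\leq f_1\leq3/4$ there for large $n$. Hence $h(f_1)-h(f_0)\leq4(\sqrt{f_1}-\sqrt{f_0})$, and again $\KL(f_1,f_0)\leq C\varepsilon$. For $0\leq i<\beta$, we have $\|b^{(i)}\|_\infty\to0$ and $\|f_0^{(i)}\|_\infty\leq R$. As $1-f_1\geq1/4$ on the support of $b$, it follows that $|1-f_1|_{\mH^\beta}\leq|1-f_0|_{\mH^\beta}+o(1)$. Thus $\|f_1\|_{\mH^\beta_B}\leq R$ for large $n$, and we conclude as before because $r^B_{n,\beta}\leq r^P_{n,\beta}$. If $f_0(x_0)>1/2$, take $a=1-f_0(x_0)$ and $f_1=f_0-b$, and exchange the roles of $f_l$ and $1-f_l$.
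\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.log}]
{\it Upper bound.} Write $\ell=\sqrt{\log n}$ and $z=(\sigma+1)\ell/\sqrt2$. The noise in $Z_n(x)$ is $\xi(x)=n^{-1/2}|U_x|^{-1}\int_{U_x}dW$. As in \cite{RS}, we use \cite[Lemma 1.1.1]{CR}, which states that for every $\eta>0$,
\begin{align*}
	\P\Big(\sup_{0\leq y\leq1-1/n}\sqrt n\,|W_{y+1/n}-W_y|\geq z\Big)\leq C(\eta)\,n\,e^{-z^2/(2+\eta)}.
\end{align*}
For $\eta=\sigma-1$ the right-hand side is $C(\sigma)n^{-(\sigma-1)/2}$. For $x<1/(2n)$ we have $\xi(x)=n^{-1/2}W_y/y$ with $y=|U_x|\geq1/(2n)$. By time inversion and the reflection principle, the supremum of $|\xi|$ over these $x$ exceeds $z$ with probability at most $2e^{-z^2/4}\leq2n^{-(\sigma-1)/2}$. The right endpoint is symmetric. We may therefore assume that $\Omega_n$ occurs and that
\begin{align}
	\Big|\sqrt2Z_n(x)-\frac1{|U_x|}\int_{U_x}\log f\Big|\leq(\sigma+1)\ell\quad\text{for all } x.
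	\label{eq.average}
\end{align}

Let $a=f(x)$ and take $n$ large. If $a>M_nn^{-\beta}$, then $f\geq a/2$ on $U_x$ by \eqref{eq.small}, and \eqref{eq.average} shows that the indicator in \eqref{eq.est_log} equals one. So wherever the indicator vanishes, the error is $a=\tilde r^G_{n,\beta}(a)$.

Wherever it equals one, \eqref{eq.average} and Lemma \ref{lem.approx}(i) give
\begin{align*}
	n^{-\beta}e^{(\sigma-1)\ell}\leq\sup_{U_x}f\leq3(a+Rn^{-\beta}).
\end{align*}
Thus $a>0$, and $\zeta=(L_n^\beta/a)^{1/(2\beta+1)}$ tends to zero uniformly over such $x$ and $f$. The scale $\delta=(a^2L_n)^{1/(2\beta+1)}$ satisfies $L_n\leq\delta\leq C$ and $\sqrt{L_n/\delta}=\delta^\beta/a=\zeta$. For large $n$, \eqref{eq.small} gives $|w|\leq1/2$ at every radius $\rho\leq2\kappa\delta$. Lemma \ref{lem.approx}(ii), applied to $g-h(s)=2^{-1/2}\log(1+w)$ and the Taylor polynomial of the logarithm, yields $E(g,x,\rho)\leq CR\rho^\beta/a$. By Lemma \ref{lem.thresh}, $|\widehat h(x)-g(x)|\leq C\zeta$, and hence
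\begin{align*}
	|\widehat f(x)-a|=a\big|e^{\sqrt2(\widehat h(x)-g(x))}-1\big|\leq Ca\zeta.
\end{align*}
Since $a\zeta=(a^2L_n)^{\beta/(2\beta+1)}\leq a$, this is at most $C\tilde r^G_{n,\beta}(a)$.

{\it Lower bound.} In the proof of Theorem \ref{thm.lower}, take instead $r=r^G_{n,\beta}(a)$ and $\delta^\beta=c_\beta r/(R\vee1)$. Then $f_0\geq a/2$ on $I(x_0,\delta)$ by \eqref{eq.small}, so
\begin{align*}
	\KL(f_1,f_0)=\frac n4\int_{I(x_0,\delta)}\log^2\Big(1+\frac b{f_0}\Big)\leq\frac{2\varepsilon^2n\delta^{2\beta+1}}{a^2}\leq2\varepsilon^2.
\end{align*}
The hypotheses differ at $x_0$ by $\varepsilon\delta^\beta$, a fixed multiple of $r$, and $f_1(x_0)\leq2a$ implies $r^G_{n,\beta}(f_1(x_0))\leq2r$. The same testing argument completes the proof.
\end{proof}

\section{Technical results}
\label{sec.technical}

The first lemma deals with the non-linearity.

\begin{lem}
\label{lem.approx}
Let $\beta,R>0$ and let $f\geq0$ satisfy $|f|_{C^\beta}\leq R$ and \eqref{eq.flat}. For $x\in[0,1]$ and $\delta>0$, put
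\begin{align*}
	s=f(x)+R\delta^\beta,\qquad t=\delta(R/s)^{1/\beta}\in(0,1],\qquad w=f/s-1.
\end{align*}
\begin{itemize}
\item[(i)] On $I(x,\delta)$, we have $-1\leq w\leq2$ and $|w|\leq2t+2t^\beta$.
\item[(ii)] Let $\beta\leq S$, and let $T$ be a polynomial of degree less than $S$ with coefficients in $[-M,M]$. If a function $g$ satisfies $|g-T(w)|\leq M|w|^S$ on $I(x,\delta)$, then $E(g,x,\delta)\leq C(S)Mt^\beta$.
\item[(iii)] If $\beta\leq S$, then \eqref{eq.key} holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $y\in I(x,\delta)$, let $v=t(y-x)/\delta$, so that $|v|\leq t$. The Taylor polynomial of $f$ at $x$ equals $f(x)+sp(v)$, where
\begin{align*}
	p(v)=\sum_{1\leq i<\beta}\frac{f^{(i)}(x)}{R^{i/\beta}s^{1-i/\beta}}\,\frac{v^i}{i!}.
\end{align*}
By \eqref{eq.flat} and $f(x)\leq s$, the absolute values of the coefficients of $p$ sum to at most $e-1<2$. In particular, $|p(v)|\leq2t$. The Taylor remainder is at most $R\delta^\beta=st^\beta$ in absolute value, and $f(x)=s-st^\beta$. Hence
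\begin{align}
	p(v)-2t^\beta\leq w(y)\leq p(v).
	\label{eq.w}
\end{align}
Together with $f\geq0$, this proves (i).

(ii) Let $Q$ be obtained from $T\circ p$ by deleting all monomials of degree at least $S$. The absolute values of the coefficients of $T\circ p$ sum to at most $M\sum_{k<S}2^k\leq2^SM$, and $|T'|\leq S2^SM$ on $[-2,2]$. Using (i), \eqref{eq.w} and $|v|\leq t\leq 1$ in turn,
\begin{align*}
	|g(y)-Q(v)|&\leq|g(y)-T(w(y))|+|T(w(y))-T(p(v))|+|T(p(v))-Q(v)|\\
	&\leq M(2t+2t^\beta)^S+S2^{S+1}Mt^\beta+2^SMt^S.
\end{align*}
This is at most $C(S)Mt^\beta$, because $t\leq1$ and $S\geq\beta\vee1$. As $Q(v)$ is a polynomial in $y$ of degree less than $S$, (ii) follows.

(iii) Let $T_0$ be the Taylor polynomial of degree $S-1$ of $\sqrt{1+z}$ at zero. The quotient $(\sqrt{1+z}-T_0(z))/z^S$ extends continuously to $[-1,2]$ and is therefore bounded there. So (ii) applies to $\sqrt f=\sqrt s\sqrt{1+w}$ with $T=\sqrt s\,T_0$ and $M=C(S)\sqrt s$. It remains to note that $\sqrt s\,t^\beta=R\delta^\beta/\sqrt s$.
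\end{proof}

For the lower bounds and the logarithmic link, we record a special case of (i). With $c_\beta=8^{-(\beta\vee1)}$,
\begin{align}
	R\delta^\beta\leq c_\beta f(x)\quad\Longrightarrow\quad|w|\leq\tfrac12\ \text{ and }\ f\geq\tfrac12f(x)\ \text{ on } I(x,\delta),
	\label{eq.small}
\end{align}
since both $t$ and $t^\beta$ are then at most $1/8$.

The second lemma is the usual bias--variance bound for thresholding. The link function plays no role in it.

\begin{lem}
\label{lem.thresh}
Let $g=h\circ f\in L^2[0,1]$. There is an event $\Omega_n$ with $\P_f(\Omega_n)\geq1-\pi_n$ on which, for every continuity point $x$ of $g$ and every $\delta\geq L_n$,
\begin{align*}
	|\widehat h(x)-g(x)|\leq C(\kappa,\tau)\bigg(\sqrt{\frac{L_n}{\delta\wedge1}}+\sum_{i=0}^\infty E(g,x,\kappa2^{1-i}\delta)\bigg).
\end{align*}
\end{lem}

\begin{proof}
Write $d_{j,k}=\int_0^1g\psi_{j,k}$ and $\lambda=\tau\sqrt{L_n}$. Let $\Omega_n$ be the event that $|Y_{j,k}-d_{j,k}|\leq\lambda/2$ for all indices in \eqref{eq.est}. There are at most $2n$ of these, and each $\sqrt n(Y_{j,k}-d_{j,k})$ is standard normal. With $u=\frac\tau2\sqrt{\log n}>\sqrt{2\log n}$, the Gaussian tail bound gives $\P_f(\Omega_n^c)\leq2nu^{-1}e^{-u^2/2}\leq\pi_n$.

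On $\Omega_n$, a retained coefficient has error at most $\lambda/2\leq|d_{j,k}|$, and a discarded one has error $|d_{j,k}|\leq3\lambda/2$. Setting $\widehat d_{j,k}=0$ for $j>J_n$, we obtain
\begin{align}
	|\widehat d_{j,k}-d_{j,k}|\leq\tfrac32\lambda\quad\text{for } j\leq J_n,\qquad|\widehat d_{j,k}-d_{j,k}|\leq|d_{j,k}|\quad\text{for all } j.
	\label{eq.coef}
\end{align}
By (W3), $\widehat h(x)-g(x)=\sum_{j,k}(\widehat d_{j,k}-d_{j,k})\psi_{j,k}(x)$. We split this sum at the smallest integer $J\geq-1$ with $2^{-J-2}\leq\delta$. Either $J=-1$ or $2^J<1/(2\delta)<n\leq2^{J_n+1}$. In both cases $J\leq J_n$ and $2^J\leq1/(\delta\wedge1)$. By (W1) and the first bound in \eqref{eq.coef}, the levels $j\leq J$ contribute at most $C2^{J/2}\lambda\leq C\sqrt{L_n/(\delta\wedge1)}$.

Now let $j=J+1+i$ with $i\geq0$. If $\psi_{j,k}(x)\neq0$, then $\psi_{j,k}$ vanishes outside $I(x,\kappa2^{1-i}\delta)$. By (W2), subtracting a polynomial of degree less than $S$ from $g$ does not change $d_{j,k}$. Therefore
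\begin{align*}
	|d_{j,k}\psi_{j,k}(x)|\leq\|\psi_{j,k}\|_1\|\psi_{j,k}\|_\infty\,E(g,x,\kappa2^{1-i}\delta)\leq\kappa^3E(g,x,\kappa2^{1-i}\delta).
\end{align*}
Each level has at most $\kappa$ such terms, so the second bound in \eqref{eq.coef} completes the proof.
\end{proof}

\end{document}
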